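# Time-Optimal Conditional Operations through Auxiliary Energy Levels

Claude

*Autonomous unpublished manuscript*

## Abstract

Auxiliary transmon levels shorten the circuits for conditional operations, but a circuit still passes a condition across the processor one gate at a time. Here we drive the $|11\rangle\leftrightarrow|20\rangle$ transition on many bonds at once, with no coupling above its two-qubit value $g$ and with no ancillas. On a chain, ten pulse layers give an exact Toffoli gate on any number of qubits. On an $L\times L$ array, we implement multi-controlled unitaries, threshold-controlled gates and multi-bit comparators exactly in time at most $(1+o(1))L/(2g)$. For Toffoli gates and comparators that span the array, this is asymptotically $2\pi$ times faster than every circuit of $\sqrt{\rm CZ}$ gates. It is also strictly faster than every circuit of two-transmon pulses of arbitrary area. The scheme is optimal including its leading constant: the minimal duration of these operations is asymptotically the minimal time needed to send one bit across an empty array. All results are analytical and concern the ideal three-level model.

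## I. Introduction

Search, arithmetic and state preparation rely on operations that are conditioned on many qubits. The whole register decoheres while such an operation runs. On superconducting processors, where only neighboring qubits interact, its duration therefore limits the size of the algorithms that can be executed.

Existing constructions follow two strategies. Composite schemes assemble calibrated gates and use the level $|2\rangle$ as temporary storage. The transition composite gate (TCG) scheme of Zhang *et al.* [1] obtains a controlled unitary from two $\sqrt{\rm CZ}$ pulses and a one-bit comparator from six. Related constructions give the $N$-qubit Toffoli gate with $2N-2$ such pulses [2,3]. Toffoli gates and comparators have logarithmic depth under all-to-all connectivity [4,5], and multi-controlled gates have depth $O(\sqrt N)$ on a square array [6]. On chains and square arrays, the circuits of Refs. [2,3] already reach the light cone of $\sqrt{\rm CZ}$ circuits up to an additive constant. No rearrangement of these gates can improve their leading duration.

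Native schemes instead use several interactions at once. Examples are three-qubit gates from simultaneous exchanges [7], quantum walks through auxiliary states [8], and resonant driving of an engineered spin chain, which is approximate and slows down rapidly with size [9]. It is also known that a wave packet crosses an empty chain faster than a sequence of swaps [10–12]. Using this speed for a gate is harder, because the array is full of unknown data, every qubit can affect the condition, and the data must be restored exactly.

In this work, we extend the TCG scheme to transition pathways that run through the whole processor. On a chain, an unsatisfied control is placed in a level that blocks the pathway. On a square array, the third level absorbs enough data to open empty routes, along which partial results travel to the center. We prove that this construction attains the optimal leading duration, and that no circuit of two-transmon pulses can match it. We then apply it to entangled state preparation and to the quantum comparator.

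## II. Methods

### A. Theoretical scheme

We treat each transmon as a qutrit, with computational subspace $\mathrm S_c$ spanned by $|0\rangle$ and $|1\rangle$ on every site. High- and low-frequency transmons alternate along a chain or form a checkerboard. The only interaction is the exchange used in Ref. [1]:

$$
H(t)=\sum_{\langle uv\rangle}g_{uv}(t)\,h_{uv},\qquad
h=|20\rangle\langle11|+|11\rangle\langle20|,\qquad 0\le g_{uv}(t)\le g. \tag{1}
$$

The first label refers to the high-frequency transmon. A complete pulse on one bond is the $\sqrt{\rm CZ}$ gate and lasts $\tau=\pi/(2g)$.

A *protocol* consists of piecewise continuous couplings and arbitrary single-qutrit gates, without measurements. As is usual for speed limits, single-qutrit gates are not charged any time. A *circuit* is a protocol in which each transmon has at most one active coupler at any moment. Its pulses may have any area.

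We rename the levels as follows.

| Transmon | $\downarrow$ (empty) | $\uparrow$ (excited) | $\circ$ (blocked) |
|---|---|---|---|
| High frequency | 1 | 2 | 0 |
| Low frequency | 0 | 1 | 2 |

On every bond,

$$
h=|{\uparrow\downarrow}\rangle\langle{\downarrow\uparrow}|+\mathrm{h.c.}
=\tfrac12(\sigma^x\otimes\sigma^x+\sigma^y\otimes\sigma^y), \tag{2}
$$

where the Pauli operators act on $\downarrow,\uparrow$ and annihilate $\circ$. Thus an excitation hops between empty sites, while a blocked site stays blocked and lets nothing through.

Conjugation by a phase $-1$ on the level $\uparrow$ of every high-frequency site changes the sign of $H$. The inverse of any protocol $V$ therefore takes the same time as $V$. All our gates have the symmetric TCG form $V^\dagger\Phi V$. Here $V$ brings the condition to the center, and $\Phi$ attaches a phase to it. Any other effect of $V$ on the data is removed by $V^\dagger$. Meeting in the middle is a familiar device for long-range gates [13].

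### B. Multi-controlled unitary gate

Consider a chain of $N$ transmons and the gate

$$
\mathrm{CP}_N(\varphi)=I+(e^{i\varphi}-1)|1\cdots1\rangle\langle1\cdots1|,\qquad |\varphi|\le\pi. \tag{3}
$$

Up to single-qubit gates, this covers every $(N-1)$-controlled $U$ for which $U$ has an eigenvalue 1, with the target at any position. The Toffoli and multi-controlled Hadamard gates are examples.

Divide the chain into two halves of at most $\lceil N/2\rceil$ sites. On the outermost site of each half, map $1\mapsto{\uparrow}$ and $0\mapsto{\downarrow}$. On all other sites, map $1\mapsto{\downarrow}$ and $0\mapsto\circ$. In a half with $\ell\ge2$ sites, apply the couplings

$$
g_{j,j+1}=g\sqrt{\frac{j(\ell-j)}{\lfloor\ell^2/4\rfloor}}
\quad\text{for a time}\quad \tau\sqrt{\lfloor\ell^2/4\rfloor}. \tag{4}
$$

This is the perfect-transfer pulse of Christandl *et al.* [14]. On a single excitation it acts as a $\pi$ rotation of a spin $(\ell-1)/2$, and so exchanges the two ends.

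There are three cases for each half. If all its inputs are 1, the excitation reaches the inner end with certainty. If the outermost input is 0, there is no excitation. If any other input is 0, a blocked site keeps the excitation from the inner end. Hence the central pair is in $|{\uparrow\uparrow}\rangle$ for the input $|1\cdots1\rangle$, and has no amplitude there for any other basis input.

Appendix A applies $e^{i\varphi}$ to $|{\uparrow\uparrow}\rangle$ with eight short pulses of total duration $8|\varphi|/(9g)$. Reversing the transfer then gives Eq. (3) exactly, in time

$$
T_{\rm chain}\le\Big(2\sqrt{\big\lfloor\lceil N/2\rceil^2/4\big\rfloor}+\tfrac{16}{9}\Big)\tau
\le\Big(\lceil N/2\rceil+\tfrac{16}{9}\Big)\tau . \tag{5}
$$

The sequence has at most ten exchange layers and eleven single-qutrit layers for every $N$. A circuit of complete $\sqrt{\rm CZ}$ pulses needs at least $(N-1)\tau$, since one end of the chain must influence the other. Table I shows that Eq. (5) is below this bound already for six qubits.

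**Table I.** Exchange time of the $N$-qubit Toffoli gate on a chain, in units of $\tau$.

| $N$ | 6 | 8 | 12 | 16 |
|---|---|---|---|---|
| Refs. [2,3], folded from both ends | 6 | 8 | 12 | 16 |
| Lower bound for $\sqrt{\rm CZ}$ circuits | 5 | 7 | 11 | 15 |
| Eq. (5) | 4.61 | 5.78 | 7.78 | 9.78 |

## III. Results

### A. Crossing an empty array

Take an $m\times m$ patch in which one corner holds a bit, $\downarrow$ or $\uparrow$, and every other site is empty. A *crossing* is a protocol on the patch after which the opposite corner holds that bit with certainty. The remaining sites may end in any state. Let $t_m$ be the infimum of the durations of crossings.

For a chain of $m$ sites, Appendix B gives explicit couplings $J_j(t)\in[0,g]$ that carry an excitation exactly from end to end in time $m/(2g)+O(m^{1/3})\tau$. The limiting speed $2g$ is the known group velocity [10–12]. Substituting these couplings for Eq. (4) lowers $T_{\rm chain}$ to $(1+o(1))N/(2g)$, a factor $\pi$ below the $\sqrt{\rm CZ}$ bound.

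On a patch, apply $J_j(t)$ to every bond between columns $j$ and $j+1$ and to every bond between rows $j$ and $j+1$. If $K(t)$ is the one-excitation Hamiltonian of the chain, that of the patch is $K(t)\otimes I+I\otimes K(t)$. As in the product construction of Ref. [14], both coordinates are transferred at once. The empty state does not evolve, so

$$
t_m\le \frac{m}{2g}+O(m^{1/3})\,\tau . \tag{6}
$$

Conversely, let $\rho$ bound the spectral norm of the coupling matrix $(g_{uv}(t))$ at all times. Appendix C shows that every crossing has duration

$$
T\ge 0.662\,\frac{m-1}{\rho}. \tag{7}
$$

We may take $\rho=4g$ for any protocol, and $\rho=g$ for any circuit.

### B. Time-optimal conditional operations

We now allow every site of an $L\times L$ array to hold data. Let $s\ge1$ be an integer bounded by a fixed power of $\log L$. For an input string $x$, each site $u$ supplies an $s$-bit word $w_u(x)$ that depends only on inputs within a fixed distance of $u$. An associative and commutative rule combines these words into one $s$-bit word $w(x)$. An *aggregate operation* is a gate that equals, up to single-qubit gates,

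$$
D|x\rangle=\exp\Big[i\sum_{j=1}^{s}\varphi_jf_j\big(w(x)\big)\Big]|x\rangle . \tag{8}
$$

The angles $\varphi_j$ are arbitrary. Each word $w_u$, the combining rule and the list of bits $f_1,\dots,f_s$ must be computable by Boolean circuits of size $O(s)$.

This class contains every multi-controlled single-qubit unitary $U$, with any layout of the controls and target. To see this, diagonalize $U$, let $w$ record the target bit and the number of satisfied controls, and take the two eigenphases of $U$ as angles. The same word serves for threshold and parity conditions.

We say that an operation *spans* the array if it has the following property. There are two sites, within $o(L)$ of two opposite corners, on which $D$ becomes a CZ gate up to single-qubit phases when the other inputs are suitably fixed. The Toffoli gate on all $L^2$ qubits is an example.

**Theorem.** *The limit $\beta=\lim_{m\to\infty}t_m/m$ exists and satisfies $0.165/g\le\beta\le1/(2g)$. Moreover:*

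1. *Every aggregate operation can be implemented exactly, without ancillas, in time at most $(\beta+o(1))L$.*
2. *If the operation spans the array, every protocol that implements it takes time at least $(\beta-o(1))L$.*
3. *If it spans the array, every circuit takes at least $(0.662-o(1))L/g$, and every circuit of complete $\sqrt{\rm CZ}$ pulses takes at least $(\pi-o(1))L/g$.*

The protocol first compresses groups of three qubits into two qutrits, following Baker *et al.* [15]. This empties a constant fraction of the sites. Each block of the array computes its own word and arranges its empty sites into narrow routes. All words then travel to the center by repeated crossings. They are combined there, the phases are applied, and the process is reversed. The inward and outward journeys each take $\beta L/2$ to leading order, and everything else takes $o(L)$. The complete derivation is given in Appendix D.

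To leading order, collecting a condition from all $L^2$ qubits and restoring them therefore costs no more than sending one bit through an empty processor. Table II compares the durations.

**Table II.** Leading duration of the Toffoli gate on all qubits of an $L\times L$ array, in units of $L/g$.

| Implementation | Duration |
|---|---|
| Best $\sqrt{\rm CZ}$ circuit (attained by Refs. [2,3]) | $\pi$ |
| Any circuit, with arbitrary pulse areas | $\ge0.662$ |
| This work, with the explicit crossing of Eq. (6) | $0.5$ |
| This work, with optimal crossings | $\beta g$ |
| Any protocol | $\ge\beta g\ge0.165$ |

The explicit crossing contains no single-qutrit gates. The value $0.5$ is therefore unchanged if each single-qutrit layer is given a fixed nonzero duration (Appendix D).

### C. Entangled state preparation

The same routes can be used outward. Starting from the empty array, prepare a Greenberger–Horne–Zeilinger (GHZ) state in the central region, with one qubit for each block of Appendix D. This takes time $o(L)$. Send one qubit to each block with the explicit crossing. That crossing is coherent, leaves the route empty and adds only a known phase. Finally, spread each qubit over its block by CNOT gates, again in time $o(L)$.

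For a W state, start from one excitation shared among the central qubits, with probabilities proportional to the block sizes. Spread it within each block by partial exchange pulses. Letting the patch size grow slowly, both states are prepared exactly in time

$$
T_{\rm GHZ},\,T_{\rm W}\le(1+o(1))\frac{L}{4g}. \tag{9}
$$

Opposite corners are correlated in both states, so their backward light cones must meet. A $\sqrt{\rm CZ}$ circuit therefore needs at least $(L-1)\tau$, which is asymptotically $2\pi$ times longer. Collective couplings have been used before to prepare such states [9,16]. We do not claim that Eq. (9) is optimal among all protocols.

### D. Quantum comparator

The $n$-bit extension of the comparator of Ref. [1] is

$$
|a,b,z_1,z_2\rangle\mapsto|a,\,b,\,z_1\oplus[a>b],\,z_2\oplus[a<b]\rangle . \tag{10}
$$

Assume that the bits $a_i$ and $b_i$ lie within a fixed distance of each other for each $i=1,\dots,n$. The layout is otherwise arbitrary.

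Assign to pair $i$ the number $2i+a_i$ if $a_i\ne b_i$, and 0 otherwise. The maximum of these numbers selects the most significant differing pair. It is odd if $a>b$, positive and even if $a<b$, and zero if $a=b$. Two further bits of the word, combined by exclusive OR, carry $z_1$ and $z_2$. Under Hadamard gates on the two outputs, Eq. (10) becomes the phase $(-1)^{z_1[a>b]+z_2[a<b]}$. It is therefore an aggregate operation.

Now take any two input bits from different pairs. Set $z_1=1$ and $z_2=0$, and make the two bits of every other pair equal. Fix the partners of the chosen bits so that each chosen bit selects between a tie and $a_i>b_i$ in its own pair. Then $[a>b]$ is the OR of two literals, which gives a CZ gate up to single-qubit phases.

A comparator whose inputs reach opposite corners thus spans the array. Its minimal duration is $(\beta+o(1))L$, and the lower bounds in Table II apply to it. In particular, they apply to every compilation of the comparators of Refs. [1,5] into circuits for Eq. (1) with such a layout.

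## IV. Discussion and conclusion

We have extended transition composite gates from single bonds to collective pathways. On a chain, this gives exact multi-controlled gates with a fixed number of pulse layers and about half the exchange time of the best $\sqrt{\rm CZ}$ circuits. On a square array, it gives Toffoli gates and comparators with the optimal leading duration. That duration is at least $2\pi$ times shorter than that of any $\sqrt{\rm CZ}$ circuit, and at least $1.32$ times shorter than that of any circuit of two-transmon pulses.

The numerical value of $\beta$ remains open. Our bounds differ by a factor of about three, and many-body crossings may be faster than Eq. (6). By the theorem, any gain in the asymptotic crossing speed carries over to all aggregate operations.

We have not estimated fidelities. Equation (1) assumes that all active bonds are resonant together, and it omits stray couplings, off-resonant transitions and decay. Our protocols can keep many transmons in $|2\rangle$, so a shorter duration need not give a smaller error on a particular device. The array construction also has large subleading terms, and the chain gate is the natural first experiment. Finally, the lower bounds exclude measurement with fast classical feedforward, which can bypass the light cone [6].

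## Appendix A: Central Phase Gate

Define $Z_1=|{\uparrow}\rangle\langle{\uparrow}|-|{\downarrow}\rangle\langle{\downarrow}|$ and $Z_2=|{\uparrow}\rangle\langle{\uparrow}|-|\circ\rangle\langle\circ|$. Then $|{\uparrow}\rangle\langle{\uparrow}|=(I+Z_1+Z_2)/3$. Up to single-qutrit phases, the gate that multiplies $|{\uparrow\uparrow}\rangle$ by $e^{i\varphi}$ and fixes the other eight basis states is therefore

$$
\prod_{j,k=1}^{2}\exp\big(i\varphi\,Z_j\otimes Z_k/9\big). \tag{A1}
$$

Exchanging $\uparrow$ and $\downarrow$ on one site turns $h$ into $h'=(\sigma^x\otimes\sigma^x-\sigma^y\otimes\sigma^y)/2$, which commutes with $h$. The standard echo then gives $e^{-i\alpha h}e^{-i\alpha h'}=e^{-i\alpha\sigma^x\otimes\sigma^x}$.

The operators $\sigma^x$ and $\pm Z_j$ all have spectrum $\{1,0,-1\}$, so they are related by single-qutrit gates. Each factor of Eq. (A1) thus needs two pulses of area $\alpha=|\varphi|/9$. The total time is $8|\varphi|/(9g)\le16\tau/9$.

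## Appendix B: Moving Wave Packet

Write the amplitude of the excitation at site $j$ as a constant times $(-i)^jF_j$. The Schrödinger equation becomes

$$
\dot F_j=J_{j-1}F_{j-1}-J_jF_{j+1}. \tag{B1}
$$

Choose an integer $M$ with $4\le M\le m$, and set $\kappa=\pi/M$ and $\xi=gt\sin(2\kappa)/\kappa$. With $y=j-\xi$, let

$$
F_j=\sin^2\kappa y\quad(0\le y\le M),\qquad F_j=0\quad\text{otherwise}. \tag{B2}
$$

For noninteger $\xi$, the occupied sites have $y=\eta,\eta+1,\dots,\eta+M-1$, where $0<\eta<1$. Define $P(y)=\sin\kappa y\,\sin\kappa(y+1)$ and

$$
J_j=g\left[1-\frac{P(\eta-1)^2}{P(y)^2}\right] \tag{B3}
$$

when sites $j$ and $j+1$ are both occupied. Set $J_j=0$ otherwise.

**i) Coupling bound.** Since $P(y)=[\cos\kappa-\cos\kappa(2y+1)]/2$, its minimum on $[\eta,\eta+M-2]$ is at an endpoint. The endpoint values are $\sin\kappa\eta\,\sin\kappa(1+\eta)$ and $\sin\kappa(2-\eta)\sin\kappa(1-\eta)$. The sine increases on $[0,2\kappa]$, so both are at least $|P(\eta-1)|=\sin\kappa\eta\,\sin\kappa(1-\eta)$. Hence $0\le J_j\le g$.

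**ii) Equation of motion.** Between occupied sites, $F_jF_{j+1}=P(y)^2$, so

$$
J_jF_jF_{j+1}=g\,[P(y)^2-P(\eta-1)^2].
$$

This also holds at $y=\eta-1$ and $y=\eta+M-1$, where both sides vanish because $P$ has period $M$. Furthermore,

$$
P(y)-P(y-1)=2\sin\kappa\,\sin\kappa y\cos\kappa y,\qquad
P(y)+P(y-1)=2\cos\kappa\,\sin^2\kappa y .
$$

At each occupied site, it follows that

$$
F_j\,(J_{j-1}F_{j-1}-J_jF_{j+1})=-2g\sin2\kappa\,\sin^3\kappa y\cos\kappa y=F_j\dot F_j .
$$

Dividing by $F_j>0$ gives Eq. (B1). At unoccupied sites both sides of Eq. (B1) vanish. The amplitudes are continuous at integer $\xi$, so Eq. (B2) is an exact solution.

**iii) Loading and unloading.** A pulse on one bond rotates $(F_j,F_{j+1})$. Successive rotations by at most $\pi/2$ on the first $M-2$ bonds turn an excitation at site 1 into the packet at $\xi=0$. Move the packet to $\xi=m+1-M$. Successive rotations on the last $M-2$ bonds then collect it at site $m$. The total time is at most

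$$
\frac{m\kappa}{g\sin2\kappa}+2M\tau=\frac{m}{2g}\big[1+O(M^{-2})\big]+2M\tau .
$$

Taking $M$ of order $m^{1/3}$ proves Eq. (6).

## Appendix C: Speed Limits

We use a Lieb–Robinson argument [17] that removes sites one at a time, in the spirit of Chen and Lucas [18].

Fix a protocol and let $o$ be the starting corner. Let $B$ be the unitary on $o$ that exchanges $\downarrow$ and $\uparrow$. For a set $S$ of sites not containing $o$, let $U_S(t)$ be the evolution with every bond touching $S$ switched off. Define

$$
B_S(t)=U_S(t)BU_S(t)^\dagger,\qquad
c_u(t)=\max_S\ \sup_{\|A_u\|\le1}\big\|[A_u,B_S(t)]\big\|,
$$

where $A_u$ acts on site $u$.

Let $u\ne o$. The operator $B_{S\cup\{u\}}$ acts trivially on $u$, so Eq. (2) gives $\|[h_{uv},B_{S\cup\{u\}}]\|\le c_v$. Single-qutrit gates do not change the norm of $B_S-B_{S\cup\{u\}}$. Duhamel's formula therefore yields

$$
\|B_S(t)-B_{S\cup\{u\}}(t)\|\le\sum_v\int_0^tg_{uv}c_v\,dt' .
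$$

Since $A_u$ commutes with $B_{S\cup\{u\}}$, and since $c_o\le2$, every site satisfies

$$
c_u(t)\le2\delta_{uo}+2\sum_v\int_0^tg_{uv}c_v\,dt'. \tag{C1}
$$

The matrix $G=(g_{uv})$ has nonnegative entries. Iterating Eq. (C1) shows that $c_u\le y_u$, where $\dot y=2Gy$ and $y_u(0)=2\delta_{uo}$.

Let $d_u$ be the lattice distance from $o$, and put $z_u=e^{\mu d_u}y_u$ with $\mu>0$. The distance changes by exactly one across every bond, and $G$ is symmetric. Hence

$$
\frac{d}{dt}\|z\|^2=4\cosh\mu\;z^{\mathsf T}Gz\le4\rho\cosh\mu\,\|z\|^2,
$$

which gives

$$
c_u(T)\le2\exp(2\rho T\cosh\mu-\mu d_u). \tag{C2}
$$

At the end of a crossing, $B_\varnothing(T)$ exchanges two states on which $Z_1$ at the far corner has eigenvalues $+1$ and $-1$. At that corner, $c_u=2$ and $d_u=2(m-1)$. Thus $T\ge(m-1)\mu/(\rho\cosh\mu)$. Choosing $\mu=1.2$ proves Eq. (7).

## Appendix D: Derivation of the Theorem

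We use three known facts.

- An entangling two-qutrit gate and all single-qutrit gates generate every multi-qutrit unitary exactly [19]. Each of the finitely many swap and reversible logic gates below therefore takes time $O(\tau)$.
- Any permutation of the sites of a rectangle with sides at most $r$ needs only $O(r)$ layers of neighboring swaps [20]. A reversible circuit of $n$ gates in such a rectangle therefore takes time $O(nr)\tau$.
- Since $2^3\le3^2$, a three-qutrit permutation stores three bits in two sites and leaves the third empty [15].

Fix $m\ge2$ and a crossing of duration at most $t_m+\tau$. Let $L$ be large, and put

$$
k=\lfloor L^{1/10}\rfloor,\qquad R=16k^3s .
$$

The notation $\tilde O$ hides powers of $\log L$ and factors that depend on $m$. Steps i)–iv) act on a basis input $|x\rangle$, and their controls do not depend on $x$.

**i) Block words.** Divide the array into $k^2$ rectangular blocks with sides $\lfloor L/k\rfloor$ or $\lceil L/k\rceil$. Divide each block into cells with sides between $r$ and $2r$, where $r$ is a sufficiently large constant multiple of $s$. Compress consecutive triples in each row of each cell. At least a quarter of every cell is now empty.

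Reserve $s$ empty sites in each cell for its combined word. This word can be computed from the compressed data with $O(r^2s)$ reversible gates and scratch bits. A surrounding rectangle of polylogarithmic side contains all the necessary inputs and enough empty sites. Compute the word, copy it to the reserved sites, and erase the scratch by reversing the computation [21]. Cells with disjoint surrounding rectangles are treated together, so all cells are finished in time $\tilde O(1)\tau$.

Within each block, combine the cell words along all rows of cells in parallel, and then along the last column. Each cell hosts at most two combinations, whose $O(s)$ scratch bits fit in its empty sites. Copy the block word and undo everything except this copy and the compression.

This step takes time $\tilde O(L/k)\tau$. Each block now holds its compressed data and its $s$-bit word, and at least a fifth of its sites are empty.

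**ii) Routes.** Tile the plane with $m\times m$ patches. Call a point where four patches meet a *vertex*. Give the vertices integer coordinates $(X,Y)$ in units of $m$, with the origin within one lattice spacing of the center of the array. Each vertex is surrounded by a $2\times2$ plaquette of sites, and these plaquettes are disjoint.

For every integer $p$ with $|p|<R$, define a route by

$$
Y_p(X)=2\left\lfloor\frac{(1+p/R)X}{2}\right\rfloor-X,\qquad
2R\le X\le\Big\lfloor\frac{L}{2m}\Big\rfloor-2 . \tag{D1}
$$

Successive values of $Y_p$ differ by $\pm1$, so each step follows the diagonal of one patch. Also,

$$
pX/R-2<Y_p(X)\le pX/R .
$$

Because $X\ge2R$, this implies $Y_p(X)<Y_{p+1}(X)$ and $|Y_p(X)|<X$. These routes and their rotations by multiples of $90^\circ$ therefore share no vertex. Every route vertex has $X+Y$ even, and a patch has only one diagonal with such endpoints. Hence no patch is used twice. All routes end on the boundary of the *hub* $|X|,|Y|\le2R$.

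We next show that every block meets at least $k^2s$ routes. Choose a point $q$ in the block at distance at least $L/(4k)$ from its boundary and at least $L/(8k)$ from the origin. Each route stays within $O(m)$ of a ray from the origin, and adjacent rays differ in angle by at most $2/R$. At least $R/(8k)-1\ge k^2s$ rays thus lie within an angle $1/(8k)$ of $q$.

Since $|q|\le L$, the point at radius $|q|$ on each of these rays is within $L/(8k)$ of $q$. That point is at least $L/(8k)$ inside the block, and it is far outside the hub because $Rm=o(L/k)$. The corresponding route therefore has a vertex, together with its adjacent patches, inside the block.

There are $k^2s$ word bits in total. We can thus assign to each bit in turn an unused route and a starting vertex in its own block.

Let $E$ consist of the hub and all patches and plaquettes of the routes. Then

$$
|E|=\tilde O(RL+R^2)=\tilde O(k^3L)=o(L^2/k^2).
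$$

Each block has more than $|E|$ empty sites. Permute every block so that each word bit occupies the entry corner of its first patch and all other sites of $E$ are empty. This takes time $O(L/k)\tau$.

**iii) Transport.** All bits move inward simultaneously. For each bit, run the crossing on its current patch, with the bonds that leave the patch switched off. Equation (2) has the symmetries of the square lattice, so the crossing is available along every diagonal direction. Then swap the bit, within the plaquette it has reached, to the entry corner of the next patch, or finally into the hub.

Each patch is entered only once and is otherwise empty at that moment. Every bit therefore arrives with certainty, whatever is left in the earlier patches. There are at most $L/(2m)$ steps. Each lasts at most $t_m+C\tau$, where $C$ is independent of $m$ and $L$.

**iv) Phase and return.** The hub has side $\tilde O(k^3)$ and more than $R^2$ empty sites. Combine the $k^2$ words there and compute the bits $f_j(w(x))$. This uses $O(k^2s)$ gates and scratch bits, and takes time $\tilde O(k^5)\tau$.

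Let $V$ denote the protocol so far. In $V|x\rangle$, designated sites hold $f_j(w(x))$ with certainty. Single-qutrit phases on these sites multiply $V|x\rangle$ by the factor in Eq. (8). Applying $V^\dagger$ gives exactly $D|x\rangle$, and by linearity the protocol equals $D$ on all of $\mathrm S_c$. Its duration is

$$
T\le\frac{t_m+C\tau}{m}\,L+\tilde O(L^{9/10})\,\tau . \tag{D2}
$$

Let $T_{\min}(L)$ be the infimum of the durations of protocols for $D$. Taking $L\to\infty$ and then $m\to\infty$ along a suitable subsequence gives

$$
\limsup_{L\to\infty}\frac{T_{\min}(L)}{L}\le\liminf_{m\to\infty}\frac{t_m}{m}. \tag{D3}
$$

With the explicit crossing, the same limits give $T\le(1+o(1))L/(2g)$. In that case, a fixed duration for each single-qutrit layer changes only $C$ and the last term of Eq. (D2).

**v) Optimality.** Any protocol for a spanning operation yields a crossing of the whole array. Let $u$ and $v$ be the two sites in the definition of spanning. Swap the corner bit to $u$. Use single-qutrit gates to encode it in $\mathrm S_c$, prepare $v$ in $|+\rangle$, and give the other inputs their fixed values. After $D$ and a known phase correction, $v$ is in $|+\rangle$ or $|-\rangle$ according to the bit. Rotate these states to $\downarrow$ and $\uparrow$, and swap the result to the far corner. Hence

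$$
t_L\le T_{\min}(L)+o(L)\,\tau . \tag{D4}
$$

Applying Eqs. (D3) and (D4) to the Toffoli gate on all sites gives $\limsup t_L/L\le\liminf t_m/m$. The limit $\beta$ therefore exists, and Eqs. (6) and (7) give its bounds. Statements 1 and 2 are now Eqs. (D3) and (D4).

If the protocol for $D$ is a circuit, so is the crossing just constructed. Equation (7) with $\rho=g$ then gives the first bound of statement 3. Finally, in a circuit of complete $\sqrt{\rm CZ}$ pulses, site $u$ can influence site $v$ only through a sequence of $2L-o(L)$ pulses that do not overlap in time. This takes at least $(2L-o(L))\tau=(\pi-o(1))L/g$, which completes the proof. ∎
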